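\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\A}{\cl A}
\newcommand{\B}{\cl B}
\newcommand{\PP}{\cl P}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\oten}{\mathbin{\overline\otimes}}
\DeclareMathOperator{\locc}{LOCC}
\DeclareMathOperator{\Ad}{Ad}
\let\phi\varphi

\begin{document}

\title[Exact State Convertibility]{Exact State Convertibility for Arbitrary von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
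We determine when one pure state of a bipartite system, given by an arbitrary von Neumann algebra and its commutant, can be converted into another by local operations and classical communication with no error and with probability one. If measurements may have continuous outcomes, majorisation is the exact criterion in types I and III. In type II one further condition is needed, and we identify it. If outcomes are countable, majorisation is the exact criterion for a factor precisely when one party is finite-dimensional or the factor is of type $\III_\lambda$ with $\lambda>0$. In type $\III_1$, three bits of one-way communication convert any pure state exactly into any other. In type $\III_\lambda$, the optimal number of bits is asymptotic to $\log_2(1/\lambda)$ as $\lambda\to0$.
\end{abstract}

\maketitle

\section{Introduction}

Two distant parties who share an entangled state may act in their own laboratories and exchange classical messages. Which other states they can produce in this way is among the first questions of entanglement theory. For pure states of finite-dimensional systems it was settled by Nielsen \cite{nielsen}: a state $\psi$ can be turned into a state $\phi$ by local operations and classical communication (LOCC) precisely when the reduced density of $\psi$ is majorised by that of $\phi$. The conversion in this theorem is exact. It has no error, and it succeeds with probability one.

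Systems with infinitely many degrees of freedom are described by a von Neumann algebra $\A$ and its commutant, and the main extensions of Nielsen's criterion to this setting give up exactness. Type I factors were treated in \cite{obnm}. Crann, Kribs, Levene and Todorov \cite[Theorem 5.3]{cklt} proved that, for every semi-finite factor, majorisation is equivalent to \emph{approximate} convertibility. They asked about type III factors and about algebras with a centre. Van Luijk, Stottmeister, Werner and Wilming \cite{lsww} extended the theorem to all factors.

Less is known about exact conversion. It is equivalent to one marginal being a countable mixture of conjugates of the other (see \cite{lsww} and \cite[Section 7.3]{thesis}), but this does not tell us for which pairs such a mixture exists. The type I case was studied by Asakura \cite{asakura} through an infinite-dimensional Birkhoff theorem. Very recently, Longo, van Luijk, Stottmeister and Wilming \cite{llsw} strengthened the Connes--St{\o}rmer transitivity theorem. They deduced that in type $\III_1$ exact conversion is possible with probability arbitrarily close to one.

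In this paper we prove an exact version of Nielsen's theorem for every von Neumann algebra on a separable Hilbert space (Theorem~\ref{t_main}). We allow measurements with continuous outcomes. In the absence of a type II summand, majorisation is then necessary and sufficient. In particular, all pure states of a type III factor are exactly interconvertible. In type II, majorisation is not sufficient: the continuous parts of the two densities must also be conjugate on the set where the majorisation inequalities are equalities. Along the way we obtain the approximate theorem for algebras with arbitrary centre (Proposition~\ref{p_mix}).

We then return to the LOCC maps of \cite{cklt}, whose measurements have countably many outcomes. We find all factors for which the word ``approximately'' can be deleted from the theorems of \cite{cklt,lsww}. Apart from Nielsen's own case, they are the factors of type $\III_\lambda$ with $0<\lambda\le1$ (Theorem~\ref{t_count}). For these, a finite number of messages suffices, and it does not depend on the states. Three bits are enough when $\lambda=1$, and the optimal number of bits is $\log_2(1/\lambda)+O(\log\log(1/\lambda))$ as $\lambda\to0$ (Theorem~\ref{t_bits}).

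Section~\ref{s_prel} fixes notation and introduces mixtures of functionals. Section~\ref{s_locc} describes the protocols, and Section~\ref{s_conv} translates convertibility into statements about mixtures. The main theorem is proved in Section~\ref{s_main}. Section~\ref{s_cost} treats countable outcomes and communication cost, and we close with the questions that remain open.

\section{Preliminaries}\label{s_prel}

Throughout, $H$ is a separable Hilbert space, $\A\subseteq\B(H)$ is a von Neumann algebra and $\B=\A'$. For $\psi\in H$ we put $\om_\psi(T)=(T\psi,\psi)$, $T\in\B(H)$, and $\alpha_\psi=\om_\psi|_\A$. We use the convention $(a\alpha b)(x)=\alpha(bxa)$, so that $\alpha_{a\psi}=a\alpha_\psi a^*$. For $\alpha\in\A_*^+$, we denote its support by $s(\alpha)$ and call $\alpha(1)$ its \emph{mass}. A countable sum of positive functionals with pairwise orthogonal supports is called an \emph{orthogonal sum} and is written with $\oplus$.

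Let $\alpha^{1/2}$ be the vector representing $\alpha$ in the positive cone of the standard form $L^2(\A)$ \cite[Chapter IX]{t2}. We have
\begin{equation}\label{e_ps}
\|\alpha^{1/2}-\beta^{1/2}\|^2\le\|\alpha-\beta\|.
\end{equation}
If $\beta=\gamma+\delta$ in $\A_*^+$, the map $y\beta^{1/2}\mapsto(y\gamma^{1/2},y\delta^{1/2})$, with $y$ in the commutant, is isometric. Hence there are $a=s(\gamma)a$ and $b=s(\delta)b$ in $\A$ with
\begin{equation}\label{e_rn}
a\beta^{1/2}=\gamma^{1/2},\qquad b\beta^{1/2}=\delta^{1/2},\qquad a^*a+b^*b\le1 .
\end{equation}

A \emph{copy} of $\beta\in\A_*^+$ is a functional $v\beta v^*$ with the same mass as $\beta$, where $v\in\A$ is a contraction. In this case $vs(\beta)$ is a partial isometry from $s(\beta)$ onto $s(v\beta v^*)$, so being a copy is an equivalence relation.

\begin{definition}
Let $\alpha,\beta\in\A_*^+$ have the same mass.
\begin{enumerate}[(i)]
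\item We write $\alpha\prec\beta$, and say that $\alpha$ is \emph{majorised} by $\beta$, if $\alpha$ is in the norm-closed convex hull of $\{u\beta u^*:u\in\A\text{ unitary}\}$.
\item We write $\alpha\lhd\beta$ if $\alpha=\int_Xv_x\beta v_x^*\,dm(x)$ for a measurable family of contractions $v_x\in\A$ on a standard probability space $(X,m)$. We write $\alpha\lhd_d\beta$ if $X$ can be taken countable.
\end{enumerate}
\end{definition}

In (ii), almost every $v_x\beta v_x^*$ is a copy of $\beta$, and we may always take $X=[0,1]$ with Lebesgue measure. If $(\A,\tau)$ is a semi-finite factor, we identify functionals with their densities in $L^1(\A,\tau)$. For densities of equal trace, $\rho\prec\sigma$ then means that $\int_0^t\mu_s(\rho)\,ds\le\int_0^t\mu_s(\sigma)\,ds$ for all $t$, where $\mu$ is the singular value function \cite[Theorem 2.5]{hiai}. This is the majorisation of \cite{cklt}.

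\begin{lemma}\label{l_basic}
\begin{enumerate}[(i)]
\item Every copy of $\beta$ is a norm limit of unitary conjugates of $\beta$. Hence $\alpha\lhd\beta$ implies $\alpha\prec\beta$.
\item The relation $\lhd$ is transitive. If $\alpha_k\lhd\beta_k$ for all $k$, then $\bigoplus_k\alpha_k\lhd\bigoplus_k\beta_k$.
\item The cone $\{t\alpha:t\ge0,\ \alpha\lhd\beta\}$ is closed under taking copies and under Bochner integrals over standard $\sigma$-finite measure spaces. The corresponding cone for $\lhd_d$ is closed under taking copies and convergent sums.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the finite summand of $\A$, partial isometries extend to unitaries. On the properly infinite summand, the unitaries are weakly dense in the unit ball. If $u_i\to v$ weakly and $\|v\beta^{1/2}\|=\|\beta^{1/2}\|$, then $u_i\beta^{1/2}\to v\beta^{1/2}$ in norm.

(ii) For transitivity, multiply the two families on the product space. If $(v_{k,x})_{x\in[0,1]}$ witnesses $\alpha_k\lhd\beta_k$, use $v_x=\sum_ks(\alpha_k)v_{k,x}s(\beta_k)$.

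(iii) Only the assertion about integrals needs proof. After rescaling the measure, consider $\int_Y\alpha_y\,dm(y)$, where $m$ is a probability measure and $\alpha_y\lhd\beta$. The unit ball of $L^\infty[0,1]\oten\A$ is Polish in the strong topology, and $v\mapsto\int_0^1v_x\beta v_x^*\,dx$ is continuous on it. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{kechris}, a witness for $\alpha_y\lhd\beta$ can be chosen measurably in $y$. These witnesses form the required family on $Y\times[0,1]$.
\end{proof}

We use three known results on type III factors. They apply to non-faithful functionals by passing to the support.
\begin{enumerate}
\item[(C1)] In a factor of type $\III_\lambda$, $0\le\lambda<1$, the centraliser of a faithful normal state contains a maximal abelian subalgebra \cite[Th\'eor\`emes 4.2.1 and 5.2.1]{connes}. Such a subalgebra is diffuse. Hence every $\alpha\in\A_*^+$ is an orthogonal sum of functionals with any prescribed masses adding up to $\alpha(1)$.
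\item[(C2)] In a factor of type $\III_\lambda$, $0<\lambda<1$, let $\gamma$ be a faithful normal positive functional and $T=2\pi/\log(1/\lambda)$. The modular automorphism $\sigma_T^\gamma$ is inner. If it is trivial, we call $\gamma$ \emph{periodic}, and then the centraliser of $\gamma$ is a factor \cite[Th\'eor\`emes 3.4.1 and 4.2.6]{connes}.
\item[(L)] If $\alpha,\beta$ are normal states of a type $\III_1$ factor and $\ep>0$, some copy $\beta'$ of $\beta$ satisfies $e^{-\ep}\alpha\le\beta'\le e^\ep\alpha$ \cite[Corollary 2]{llsw}.
\end{enumerate}

\section{Local Operations and Classical Communication}\label{s_locc}

We describe a protocol by the isometry that records all its outcomes. This treats discrete and continuous measurements in the same way.

\begin{definition}
Let $(X_k,m_k)$, $1\le k\le n$, be standard $\sigma$-finite measure spaces. Let $Y_0$ be a point and $Y_k=Y_{k-1}\times X_k$. A \emph{protocol} is a product $V=V_n\cdots V_1$ of isometries
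$$V_k:L^2(Y_{k-1};H)\to L^2(Y_k;H),$$
where $V_k$ commutes with $L^\infty(Y_{k-1})$ and with either $\B$ (Alice's round) or $\A$ (Bob's round). We denote by $\locc_c(\A)$ the set of all resulting channels $\Theta(T)=V^*(1\otimes T)V$ on $\B(H)$. We denote by $\locc(\A)$ the subset for which all $X_k$ are countable.
\end{definition}

For counting measures, $V_k$ is a column of Kraus operators from $\A$ or from $\B$, chosen according to the earlier outcomes. By the Kraus decompositions in \cite[Proposition 3.4]{cklt}, $\locc(\A)$ is therefore the class defined in that paper.

A \emph{one-way map with $n$ messages} is a channel $\sum_{i=1}^n\Phi_i\circ\Psi_i$, where the $\Phi_i$ have Kraus operators in $\B$ and the $\Psi_i$ are unital with Kraus operators in $\A$. Here Bob measures and sends $i$, and Alice applies $\Psi_i$. Such maps belong to $\locc(\A)$.

The next lemma is a form of the symmetry argument of Lo and Popescu \cite{lp}, which also underlies \cite{cklt,lsww}.

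\begin{lemma}\label{l_round}
Let $\psi\in H$ and $\zeta_k=V_k\cdots V_1\psi$. For almost every $y\in Y_{k-1}$ we have $\alpha_{\zeta_{k-1}(y)}=\int\gamma_x\,dm_k(x)$, where $\gamma_x$ is a copy of $\alpha_{\zeta_k(y,x)}$ for almost every $x$.
\end{lemma}

\begin{proof}
Write $\xi=\zeta_{k-1}(y)$ and $\xi_x=\zeta_k(y,x)$. For almost every $y$, the identity $\om_\xi=\int\om_{\xi_x}\,dm_k(x)$ holds on the algebra, $\A$ or $\B$, with which $V_k$ commutes. In the first case we are done.

In the second case let $\cl M=\A\oten\B(\ell^2)$. There are projections $e,f\in\cl M$ and an identification $H=eL^2(\cl M)f$ under which $\A=e\cl Me$ acts on the left and $\B$ consists of the right multiplications by $f\cl Mf$. For $\eta\in H$, define functionals on $\cl M$ by $l_\eta(a)=(a\eta,\eta)$ and $r_\eta(a)=(\eta a,\eta)$. Then $r_\xi=\int r_{\xi_x}\,dm_k(x)$. The polar decompositions $\xi=u|\xi|$ and $\xi_x=u_x|\xi_x|$ give
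$$l_\xi=ur_\xi u^*=\int ur_{\xi_x}u^*\,dm_k(x)=\int(uu_x^*)\,l_{\xi_x}\,(uu_x^*)^*\,dm_k(x).$$
Here $uu_x^*\in\A$. The integrand has mass $\|\xi_x\|^2$, because $s(r_{\xi_x})\le u^*u$ almost everywhere. Restricting to $\A$ completes the proof.
\end{proof}

\section{State Convertibility via Mixtures}\label{s_conv}

Let $\psi,\phi\in H$ be unit vectors. As in \cite{cklt}, $\psi$ is \emph{convertible} to $\phi$ via a class of channels if $\Theta_*(\om_\psi)=\om_\phi$ for some $\Theta$ in the class. It is \emph{approximately convertible} if $\|\Theta_*(\om_\psi)-\om_\phi\|$ can be made arbitrarily small. Part (ii) below, and part (iii) for factors, are known \cite{cklt,lsww,thesis}.

\begin{proposition}\label{p_mix}
\begin{enumerate}[(i)]
\item $\psi$ is convertible to $\phi$ via $\locc_c(\A)$ if and only if $\alpha_\psi\lhd\alpha_\phi$.
\item $\psi$ is convertible to $\phi$ via $\locc(\A)$ if and only if $\alpha_\psi\lhd_d\alpha_\phi$.
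\item $\psi$ is approximately convertible to $\phi$, via either class, if and only if $\alpha_\psi\prec\alpha_\phi$.
\end{enumerate}
In each case one-way communication suffices.
\end{proposition}

\begin{proof}
Let $P$ be the projection onto $\mathbb C\phi$. We first prove sufficiency. Suppose that $\gamma=\int_Xv_x\alpha_\phi v_x^*\,dm(x)$ is a state and $\|\alpha_\psi-\gamma\|\le\ep<1$. In (i) and (ii) we have $\ep=0$. In (iii), $X$ is finite and $\ep$ is as small as we like.

The vector $\Xi(x)=v_x\phi$ in $L^2(X;H)$ induces $\gamma$ on $\A$. By uniqueness of the GNS representation, there are $\A$-linear partial isometries sending $\psi$ to $\alpha_\psi^{1/2}$ and $\gamma^{1/2}$ to $\Xi$. Their product $W:H\to L^2(X;H)$ satisfies $\|W\psi-\Xi\|\le\sqrt\ep$, by \eqref{e_ps}. Let Bob apply $W$, completed by one extra outcome with Kraus operator $(1-W^*W)^{1/2}$. On receiving $x\in X$, let Alice apply the Kraus operators $v_x^*$ and $(1-v_xv_x^*)^{1/2}$. Then
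$$\Theta_*(\om_\psi)(P)\ge\int|((W\psi)(x),v_x\phi)|^2\,dm(x)\ge|(W\psi,\Xi)|^2\ge(1-\sqrt\ep)^2.$$
So $\Theta_*(\om_\psi)$ equals $\om_\phi$ if $\ep=0$, and tends to $\om_\phi$ as $\ep\to0$.

For necessity, let $\zeta=V\psi$. If $\Theta_*(\om_\psi)=\om_\phi$, then $\zeta(y)\in\mathbb C\phi$ almost everywhere. Backward induction on the rounds, using Lemmas~\ref{l_round} and \ref{l_basic}\,(iii), gives (i) and (ii).

For (iii), fix a self-adjoint contraction $a\in\A$ and put $p(\gamma)=\sup_u\gamma(u^*au)$, where $u$ runs over the unitaries of $\A$. The function $p$ is sublinear and $1$-Lipschitz, and it is constant on copies by Lemma~\ref{l_basic}\,(i). If $\|\Theta_*(\om_\psi)-\om_\phi\|<\ep$, then $\int\|(1-P)\zeta(y)\|^2\,dy<\ep$. By Lemma~\ref{l_round} and the Cauchy--Schwarz inequality,
$$\alpha_\psi(a)\le\int p(\alpha_{\zeta(y)})\,dy\le\int p(\alpha_{P\zeta(y)})\,dy+2\sqrt\ep\le p(\alpha_\phi)+\ep+2\sqrt\ep.$$
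Letting $\ep\to0$ and applying the Hahn--Banach theorem, we get $\alpha_\psi\prec\alpha_\phi$.
\end{proof}

To count messages, let $\PP_1(\beta)$ be the set of orthogonal sums of non-negative multiples of copies of $\beta$. Let $\PP_n(\beta)$ be the set of sums of $n$ elements of $\PP_1(\beta)$, with $\PP_0(\beta)=\{0\}$. Each $\PP_n(\beta)$ is closed under taking copies and orthogonal sums.

\begin{proposition}\label{p_messages}
Let $\A$ be a type $\III$ factor. Then $\psi$ is convertible to $\phi$ by a one-way map with $n$ messages if and only if $\alpha_\psi\in\PP_n(\alpha_\phi)$.
\end{proposition}

\begin{proof}
Suppose $\alpha_\psi=\sum_{i=1}^n\bigoplus_kt_{ik}v_{ik}\alpha_\phi v_{ik}^*$, where $v_{ik}^*v_{ik}=s(\alpha_\phi)$. As above, Bob has a measurement with Kraus operators $b_{ik}$ satisfying $b_{ik}\psi=t_{ik}^{1/2}v_{ik}\phi$, and one more that annihilates $\psi$. He sends only $i$. Alice applies the channel with Kraus operators $(v_{ik}^*)_k$ and $1-\sum_kv_{ik}v_{ik}^*$, and the result is $\phi$.

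Conversely, let $b_{ij}\in\B$ and $a_{ik}\in\A$ be Kraus operators of $\Phi_i$ and $\Psi_i$. Then $a_{ik}b_{ij}\psi=c_{ijk}\phi$ for some scalars $c_{ijk}$, and $\alpha_\psi=\sum_i\gamma_i$ with $\gamma_i=\sum_j\alpha_{b_{ij}\psi}$. Fix $i$, and choose isometries $s_k\in\A$ with orthogonal ranges. The isometry $w=\sum_ks_ka_{ik}$ satisfies
$$w\gamma_iw^*=\sum_{k,l}t_{kl}\,s_k\alpha_\phi s_l^*,\qquad t_{kl}=\sum_jc_{ijk}\overline{c_{ijl}}.$$
Diagonalising the positive trace class matrix $(t_{kl})$ shows that $w\gamma_iw^*\in\PP_1(\alpha_\phi)$. Hence $\gamma_i\in\PP_1(\alpha_\phi)$.
\end{proof}

\section{The Main Theorem}\label{s_main}

By Proposition~\ref{p_mix}, we must decide when $\alpha\prec\beta$ implies $\alpha\lhd\beta$. We begin with two lemmas for the semi-finite case. The first is a variant of Ryff's description of extreme points \cite{ryff}. For an integrable function $y\ge0$, put $U_y(c)=\int(y-c)_+$, $c\ge0$.

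\begin{lemma}\label{l_choquet}
Let $\Omega$ be an interval with Lebesgue measure, or a countable set with counting measure. Let $f,h\in L^1(\Omega)^+$ satisfy $U_f\le U_h$ and $U_f(0)=U_h(0)$. Then $f$ is the barycentre of a Borel probability measure on $\{y\in L^1(\Omega)^+:U_y=U_h\}$.
\end{lemma}

\begin{proof}
Write $|\cdot|$ for the measure, and let $m\le|\cdot|$ be an equivalent finite measure. The set $K=\{y\in L^1(\Omega)^+:U_y\le U_h\}$ is convex. In $L^1(m)$ it is uniformly integrable, and it is closed by Fatou's lemma. So it is weakly compact and metrisable. By Choquet's theorem, $f$ is the barycentre of a probability measure on the extreme points of $K$. The norm topology of $L^1(\Omega)$ is a finer Polish topology on $K$, so it has the same Borel sets, and $f$ is also the barycentre in $L^1(\Omega)$. In particular, $U_y(0)=U_h(0)$ for almost every $y$.

Let $y$ be such an extreme point, and suppose that $W=U_h-U_y$ is not zero. Since $W\ge0$ vanishes at $0$ and at $\infty$, it is positive on some interval $(a,b)$ and vanishes at both ends. Its right derivative is $W'(c)=|\{y>c\}|-|\{h>c\}|$. Choose $a<c_1<c_2<b$ with $W'(c_1)>0>W'(c_2)$. Then
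$$\infty>|\{c_1<y\le c_2\}|\ge W'(c_1)-W'(c_2)>0,$$
and the difference is at least $2$ for counting measure. So $\{c_1<y\le c_2\}$ contains disjoint sets $E,E'$ of equal positive measure. Replacing $y$ by $y\pm\delta(\chi_E-\chi_{E'})$ changes $U_y$ only on $[c_1-\delta,c_2+\delta]$, and by at most $2\delta|E|$. Both functions therefore lie in $K$ for small $\delta$, a contradiction.
\end{proof}

The next lemma removes a closure by the iteration used in the open mapping theorem. Its last assertion also follows from the exact Dixmier theorem in \cite{cfy}.

\begin{lemma}\label{l_strict}
Let $\cl N$ be a $\II_1$ factor with tracial state $\tau$, and let $\rho,\sigma\in\cl N^+$ have equal traces. Suppose that, for some $\delta>0$,
$$\int_0^t(\mu_s(\sigma)-\mu_s(\rho))\,ds\ge\delta\min\{t,1-t\},\qquad0\le t\le1.$$
Then $\rho\lhd_d\sigma$. In particular, $\tau(\sigma)1\lhd_d\sigma$ for every $\sigma\in\cl N^+$.
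\end{lemma}

\begin{proof}
Let $C$ be the convex hull of the unitary orbit of $\sigma$. Its operator norm closure $\overline C$ consists of the self-adjoint $y$ with $\tau(y)=\tau(\sigma)$ and $\tau(ye)\le\int_0^{\tau(e)}\mu_s(\sigma)\,ds$ for all projections $e$ (see \cite{hn} or \cite[Theorem 4.1]{sk}). If $x=x^*$, $\tau(x)=0$ and $\|x\|\le\delta$, then $\tau(xe)\le\delta\min\{\tau(e),1-\tau(e)\}$, and so $\rho+x\in\overline C$.

Put $x_0=0$, and choose $y_n\in C$ inductively so that $x_n=\rho+2x_{n-1}-y_n$ has norm at most $\delta/2$. Then $\rho=\sum_{n\ge1}2^{-n}y_n$.

For the last assertion we may assume that $\sigma$ is not scalar. Then the function $t\mapsto\int_0^t(\mu_s(\sigma)-\tau(\sigma))\,ds$ is concave and non-zero, and it vanishes at $0$ and $1$. So the hypothesis holds.
\end{proof}

\begin{definition}
Let $(\A,\tau)$ be a semi-finite factor and $\rho,\sigma\in L^1(\A,\tau)^+$. Their \emph{contact set} $S$ consists of the numbers $c>0$ which are eigenvalues of neither $\rho$ nor $\sigma$ and satisfy
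$$\tau((\rho-c)_+)=\tau((\sigma-c)_+).$$
The pair satisfies the \emph{contact condition} if $\rho\chi_S(\rho)$ is a copy of $\sigma\chi_S(\sigma)$.
\end{definition}

As a property of two functionals, the contact condition does not depend on the normalisation of $\tau$. It always holds in type I, where both operators in it vanish.

\begin{proposition}\label{p_semi}
In a semi-finite factor, $\rho\lhd\sigma$ if and only if $\rho\prec\sigma$ and the contact condition holds.
\end{proposition}

\begin{proof}
Suppose $\rho=\int\sigma_x\,dm(x)$, where the $\sigma_x$ are copies of $\sigma$. Then $\rho\prec\sigma$ by Lemma~\ref{l_basic}. Let $c\in S$ and $e=\chi_{(c,\infty)}(\rho)$. The quantity
$$\tau((\sigma_x-c)_+)-\tau(e(\sigma_x-c))=\tau((1-e)(\sigma_x-c)_+)+\tau(e(\sigma_x-c)_-)$$
is non-negative, and its integral is $\tau((\sigma-c)_+)-\tau((\rho-c)_+)=0$. As $c$ is not an eigenvalue of $\sigma_x$, it follows that $e=\chi_{(c,\infty)}(\sigma_x)$ for almost every $x$.

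Let $(c_n)$ be dense in $S$ and put $k=\sum_n2^{-n}\chi_{(c_n,\infty)}$. We can then fix $x$ with $k(\rho)=k(\sigma_x)$. The function $k$ is non-decreasing. Only countably many of its level sets are non-degenerate intervals, and their interiors do not meet $S$. After deleting countably many points of $S$, we obtain a set $S_0$ each of whose points is an entire level set. Thus $t\chi_{S_0}(t)$ is a Borel function of $k(t)$. The deleted points are not eigenvalues, so $\rho\chi_S(\rho)=\sigma_x\chi_S(\sigma_x)$. This is a copy of $\sigma\chi_S(\sigma)$.

We turn to the converse. In type I, apply Lemma~\ref{l_choquet} to the eigenvalue lists of $\rho$ and $\sigma$. It writes $\rho$ as an average of diagonal operators with the same non-zero eigenvalues and multiplicities as $\sigma$. These are copies of $\sigma$, and Lemma~\ref{l_basic}\,(iii) applies.

In type II, let $\Omega=(0,\tau(1))$, $f=\mu(\rho)$, $g=\mu(\sigma)$, $F(t)=\int_0^tf$ and $G(t)=\int_0^tg$. Thus $F\le G$. By refining the spectral projections to continuous chains, we get trace-preserving normal $*$-homomorphisms $\pi,\pi':L^\infty(\Omega)\to\A$ whose extensions to $L^1$ satisfy $\pi(f)=\rho$ and $\pi'(g)=\sigma$. Put
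$$Z=\{t\in\Omega:F(t)=G(t)\},\qquad R=f^{-1}(S).$$

We claim that, up to null sets, $R=g^{-1}(S)\subseteq Z$, that $f=g$ on $Z$, and that $g$ takes countably many values on $Z\setminus R$. For $c>0$ we have $U_f(c)=\max_t(F(t)-ct)$. The maximum is attained at any $t$ with $f(t)=c$, and the maximiser is unique if $c$ is not an eigenvalue of $\rho$. The same holds for $g$.

Let $t$ be a point of continuity of $f$ and $g$. If $t\in Z$, then $G-F$ has a minimum at $t$, so $f(t)=g(t)=:c$ and $U_f(c)=U_g(c)$. Hence $c\in S$, unless $c$ is zero or one of the countably many eigenvalues. On the other hand, let $c\in S$. Since $F\le G$ and $U_f(c)=U_g(c)$, the two maximisers coincide and $F=G$ there. So $f(t)\in S$ or $g(t)\in S$ implies $t\in Z$. This proves the claim.

Partition the open set $\Omega\setminus Z$ into countably many intervals $I_n$ with compact closure in $\Omega\setminus Z$. Take them so short that the oscillation of $G$ on $I_n$ is at most $\inf_{I_n}(G-F)$. Let $h$ equal $g$ on $Z$, and the mean of $g$ over $I_n$ on each $I_n$. The primitive of $h$ agrees with $G$ on $Z$ and at the endpoints of the $I_n$, so it dominates $F$. Hence $U_f\le U_h$, with equality at $0$.

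Let $f_0,g_0,h_0$ be obtained from $f,g,h$ by setting them to zero on $R$. Since $f=h$ on $R$, we still have $U_{f_0}\le U_{h_0}$, with equality at $0$. Moreover, $h_0$ takes countably many values. If $U_y=U_{h_0}$, then $\pi(y)$ and $\pi'(h_0)$ have pure point spectrum, and their eigenprojections for each non-zero eigenvalue have the same finite trace. They are thus copies of each other. Lemmas~\ref{l_choquet} and \ref{l_basic}\,(iii) give $\pi(f_0)\lhd\pi'(h_0)$.

Next, $g$ is bounded on each $I_n$. We apply Lemma~\ref{l_strict} in the corner defined by $\pi'(\chi_{I_n})$, for every $n$, and take orthogonal sums. This gives $\pi'(h_0)\lhd\pi'(g_0)$. Finally, Lemma~\ref{l_basic}\,(ii) and the contact condition yield
\[\rho=\pi(f_0)\oplus\rho\chi_S(\rho)\ \lhd\ \pi'(g_0)\oplus\sigma\chi_S(\sigma)=\sigma.\qedhere\]
\end{proof}

We now consider type III. Call $c\in(0,1)$ \emph{admissible} for $\A$ if, whenever $\alpha,\beta\in\A_*^+$ and $\beta(1)\le c\,\alpha(1)$, some copy of $\beta$ is dominated by $\alpha$. By (L), every $c\in(0,1)$ is admissible for a type $\III_1$ factor.

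\begin{lemma}\label{l_adm}
The number $\lambda/2$ is admissible for a factor of type $\III_\lambda$, $0<\lambda<1$.
\end{lemma}

\begin{proof}
Given a non-zero $\gamma\in\A_*^+$, work in $s(\gamma)\A s(\gamma)$ and write $\sigma_T^\gamma=\Ad u$, as in (C2). The unitary $u$ lies in the centre of the centraliser of $\gamma$. Let $h$ be the Borel function of $u$ with values in $[1,1/\lambda)$ and $h^{-iT}=u$. Then $h\gamma$ is periodic, and $\gamma\le h\gamma\le\lambda^{-1}\gamma$.

Suppose first that $\alpha$ is periodic and $\beta(1)\le\lambda\alpha(1)$. Passing to copies, we may assume that the supports are orthogonal. Apply the construction to $\gamma=\alpha\oplus\beta$. As $\alpha$ is periodic, $us(\alpha)$ is a multiple of $s(\alpha)$, and we normalise $u$ so that $us(\alpha)=s(\alpha)$. Then $h\gamma=\alpha\oplus h\beta$ and $(h\beta)(1)\le\alpha(1)$. The centraliser of $h\gamma$ is a finite factor with trace $h\gamma$, and it contains both supports. It therefore contains $v$ with $v^*v=s(\beta)$ and $vv^*\le s(\alpha)$. Thus $v\beta v^*\le v(h\gamma)v^*\le\alpha$.

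In general, apply the construction to $\gamma=\alpha$. The non-zero functionals among $\alpha_j=2^{-j}\chi_{[2^{j-1},2^j)}(h)\,h\alpha$, $j\ge1$, are periodic, and $\alpha/2\le\bigoplus_j\alpha_j\le\alpha$. If $\beta(1)\le\lambda\alpha(1)/2$, use (C1) to write $\beta=\bigoplus_j\beta_j$ with $\beta_j(1)\le\lambda\alpha_j(1)$. Each $\beta_j$ has a copy under $\alpha_j$, and the sum of these is a copy of $\beta$.
\end{proof}

In type $\III_0$ no constant is admissible, as the proof of Theorem~\ref{t_count} will show. We use a random copy instead. The cut-off $b$ below is the device used for smooth entropies by Datta and Renner \cite{dr}.

\begin{proposition}\label{p_III}
In a type $\III$ factor, $\alpha\lhd\beta$ for all normal states $\alpha,\beta$.
\end{proposition}

\begin{proof}
It suffices to find $c\in(0,1)$ such that every normal state dominates $c\gamma$ for some $\gamma\lhd\beta$. Applying this repeatedly to the normalised remainder gives $\alpha=\sum_{k\ge0}c(1-c)^k\gamma_k$ with $\gamma_k\lhd\beta$. In type $\III_\lambda$ with $\lambda>0$, any admissible $c$ will do. We show that $c=1/4$ works in type $\III_0$.

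We first claim that, for a normal state $\alpha'$ and any $\beta'\in\A_*^+$, there is a random contraction $a=s(\alpha')a$ in $\A$, with finitely many values, such that
\begin{equation}\label{e_step}
\E(a\beta'a^*)\le\beta'(1)\alpha',\qquad\E\,\beta'(1-a^*a)\le\tfrac14\beta'(1).
\end{equation}
Assume $\beta'(1)=1$. Every non-zero projection is the range of an isometry. So, for $x=x^*\in\A$, the supremum of $\beta'(w^*xw)$ over isometries $w$ is the top of the spectrum of $x$, which is at least $\alpha'(x)$. By the Hahn--Banach theorem, there is a finitely valued random isometry $w$ such that $\gamma=\E(w\beta'w^*)$ satisfies $\|\gamma-\alpha'\|\le1/64$. Let $r=(\gamma-\alpha')_+$. By \eqref{e_rn}, there is a contraction $b=s(\alpha')b$ with $b(\alpha'+r)^{1/2}=(\alpha')^{1/2}$. Since $\gamma\le\alpha'+r$, we have $b\gamma b^*\le\alpha'$ and, by \eqref{e_ps},
$$\gamma(|1-b|^2)\le\|(\alpha'+r)^{1/2}-(\alpha')^{1/2}\|^2\le1/64.$$
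Hence $\gamma(b^*b)\ge(7/8)^2\ge3/4$, and $a=bw$ satisfies \eqref{e_step}.

By (C1), write $\alpha=\bigoplus_{k\ge1}2^{-k}\alpha_k$ with states $\alpha_k$. Put $\beta_1=\beta$. Conditionally on the earlier choices, choose $a_k$ as in \eqref{e_step} for the pair $(\alpha_k,\beta_k)$, and set
$$d_k=(1-a_k^*a_k)^{1/2},\qquad\beta_{k+1}=d_k\beta_kd_k,\qquad v_k=a_kd_{k-1}\cdots d_1.$$
The sequences of choices form a standard probability space, and $\E\,\beta_k(1)\le4^{1-k}$. The $v_k$ have orthogonal ranges, and $\sum_{k\le n}v_k^*v_k=1-|d_n\cdots d_1|^2$. So $v=\sum_kv_k$ converges strongly to a contraction, and $\E\,\beta(v^*v)=1$. Thus $\E(v\beta v^*)\lhd\beta$. By the Cauchy--Schwarz inequality,
\[\E(v\beta v^*)\le\sum_k2^k\,\E(v_k\beta v_k^*)=\sum_k2^k\,\E(a_k\beta_ka_k^*)\le\sum_k2^k4^{1-k}\alpha_k=4\alpha.\qedhere\]
\end{proof}

We can now state the main result. Let $H=\int^\oplus H_z\,d\nu(z)$ and $\A=\int^\oplus\A_z\,d\nu(z)$ be the decomposition of $\A$ into factors, and write $\psi_z$ for the components of $\psi\in H$.

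\begin{theorem}\label{t_main}
Let $\A\subseteq\B(H)$ be a von Neumann algebra on a separable Hilbert space, and let $\psi,\phi\in H$ be unit vectors. The following are equivalent:
\begin{enumerate}[(i)]
\item $\psi$ is convertible to $\phi$ via $\locc_c(\A)$;
\item $\alpha_\psi\prec\alpha_\phi$, and the pair $(\alpha_{\psi_z},\alpha_{\phi_z})$ satisfies the contact condition for almost every $z$ such that $\A_z$ is of type $\II$.
\end{enumerate}
In particular, if $\A$ has no type $\II$ summand, then (i) is equivalent to $\alpha_\psi\prec\alpha_\phi$. If $\A$ is a type $\III$ factor, then (i) always holds.
\end{theorem}

\begin{proof}
By Proposition~\ref{p_mix}, (i) means $\alpha_\psi\lhd\alpha_\phi$. This says that there is a contraction $v$ in $L^\infty[0,1]\oten\A=\int^\oplus L^\infty[0,1]\oten\A_z\,d\nu(z)$ with
\begin{equation}\label{e_fibre}
\big((1\otimes a)v(1\otimes\phi),\,v(1\otimes\phi)\big)=(a\psi,\psi),\qquad a\in\A.
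\end{equation}
We show that this holds if and only if $\alpha_{\psi_z}\lhd\alpha_{\phi_z}$ almost everywhere.

If \eqref{e_fibre} holds, then it holds in almost every fibre, since $\A$ contains the diagonal operators. In particular $\|\psi_z\|\le\|\phi_z\|$, with equality almost everywhere because $\|\psi\|=\|\phi\|$. So $\alpha_{\psi_z}\lhd\alpha_{\phi_z}$.

For the converse, split the base into countably many pieces on which $H_z$ is constant. Choose Borel fields $a_n(z)$ and $b_n(z)$ that are strongly dense in the unit balls of $\A_z$ and $\A_z'$. Consider the pairs $(z,v)$ in which $v$ is a contraction on $L^2[0,1]\otimes H_z$ that commutes with $L^\infty[0,1]$ and all $b_n(z)$, and satisfies the fibre version of \eqref{e_fibre} for all $a_n(z)$. They form a Borel set, almost all of whose sections are non-empty. The Jankov--von Neumann theorem gives a measurable selection, and its direct integral satisfies \eqref{e_fibre}.

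Now (i) implies (ii) by Lemma~\ref{l_basic}\,(i) and Proposition~\ref{p_semi}. Assume (ii). Since $\|\gamma\|=\int\|\gamma_z\|\,d\nu(z)$ for $\gamma\in\A_*$, a norm convergent sequence has a subsequence converging in almost every fibre. Hence $\alpha_{\psi_z}\prec\alpha_{\phi_z}$ almost everywhere. Propositions~\ref{p_semi} and \ref{p_III} give $\alpha_{\psi_z}\lhd\alpha_{\phi_z}$ almost everywhere, and (i) follows.
\end{proof}

\begin{example}\label{ex_II}
The contact condition cannot be dropped in any type II factor. Take $\xi\in H$ and a non-zero finite projection $p\le s(\alpha_\xi)$, and normalise the trace so that $\tau(p)=1$. The vector $p\xi$ is separating for $\cl N=p\A p$, so every normal state of $\cl N$ is a vector state \cite[Theorem 7.2.3]{kr}. Choose $\rho,\sigma\in\cl N$, both uniformly distributed on $[0,2]$. Let $\rho$ generate a maximal abelian subalgebra of $\cl N$, and let $\sigma$ commute with a unital subalgebra isomorphic to $M_2$. Each majorises the other, and $S=(0,\infty)$. They are not conjugate, because only $\rho$ has an abelian relative commutant. The corresponding vectors are approximately interconvertible, but neither is convertible to the other.
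\end{example}

\begin{remark}
If $\rho\prec\sigma$ and one of them has pure point spectrum, then the set $R$ in the proof of Proposition~\ref{p_semi} is null. The contact condition is then automatic. In particular, a trace vector of a $\II_1$ factor is exactly convertible to every unit vector via $\locc_c(\A)$. The approximate statement is \cite[Proposition 6.3]{cklt}.
\end{remark}

\section{Communication Cost and Countable Outcomes}\label{s_cost}

We now work within $\locc(\A)$. A type III factor on a separable Hilbert space is standardly represented, so all its normal states are vector states.

Our lower bounds use an invariant of Haagerup and St{\o}rmer \cite{hs}. For a type III factor $\A$, let $\cl Z$ be the centre of its continuous core, $\tau$ the canonical trace and $\theta$ the dual action. Let $h_\gamma$ be the Haagerup density of $\gamma\in\A_*^+$, and put
$$\hat\gamma(z)=\tau(z\chi_{(1,\infty)}(h_\gamma)),\qquad z\in\cl Z.$$
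The map $\gamma\mapsto\hat\gamma$ preserves mass and order, is constant on copies, and is additive on orthogonal sums. It sends $e^s\gamma$ to $e^s\hat\gamma\circ\theta_s$. By the main theorem of \cite{hs}, its range consists of all $\eta\in\cl Z_*^+$ with $\eta\circ\theta_s\ge e^{-s}\eta$ for $s\ge0$. In particular, the range contains $\eta\circ K$ for every $\eta\in\cl Z_*^+$, where
$$K(z)=\int_0^\infty e^{-t}\theta_{-t}(z)\,dt.$$

\subsection{Finitely many messages}

The next lemma passes the remainder from each block of an orthogonal sum to the following one. Messages can be reused on blocks that do not overlap.

\begin{lemma}\label{l_chain}
Let $\beta$ be a normal state, $\alpha=\bigoplus_{k\ge0}\alpha_k$, and $N\ge0$ an integer. Suppose that for each $k$ there is an admissible $c_k$ with
$$(1-c_k)^{N+1}\alpha_k(1)\le c_k^2\,\alpha_{k+1}(1).$$
Then $\alpha=\gamma+\gamma'$, where $\gamma\in\PP_{N+2}(\beta)$, $\gamma'\in\PP_2(\beta)$ and $\gamma'\le\bigoplus_{k\ge1}\alpha_k$.
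\end{lemma}

\begin{proof}
Put $\delta_0=0$, and suppose that $0\le\delta_k\le\alpha_k$ has been chosen. Using admissibility $N$ times, write
$$\alpha_k-\delta_k=q_k+r_k,\qquad q_k\in\PP_N(\beta),\quad r_k\ge0,\quad r_k(1)\le(1-c_k)^N\alpha_k(1).$$
Let $t=r_k(1)/c_k$. By admissibility, $t\beta=r'+\delta'$, where $r'$ is a copy of $r_k$ and $\delta'\ge0$. Since $\delta'(1)=(1-c_k)r_k(1)/c_k\le c_k\alpha_{k+1}(1)$, there is a copy $\delta_{k+1}\le\alpha_{k+1}$ of $\delta'$.

Let $a,b$ be given by \eqref{e_rn} for the decomposition $t\beta=r'+\delta'$. Let $u,w$ be partial isometries between the relevant supports with $ur'u^*=r_k$ and $w\delta'w^*=\delta_{k+1}$. Their ranges are orthogonal, so $v_\pm=ua\pm wb$ are contractions, and
$$r_k+\delta_{k+1}=\tfrac t2\big(v_+\beta v_+^*+v_-\beta v_-^*\big).$$
The left side has mass $t$, so $r_k+\delta_{k+1}\in\PP_2(\beta)$. Now
$$\alpha=\bigoplus_kq_k+\bigoplus_{k\text{ even}}(r_k+\delta_{k+1})+\bigoplus_{k\text{ odd}}(r_k+\delta_{k+1}),$$
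and we take $\gamma'$ to be the last term.
\end{proof}

Let $n(\A)$ be the least $n$ such that every unit vector is convertible to every other by a one-way map with $n$ messages.

\begin{theorem}\label{t_bits}
If $\A$ is a factor of type $\III_1$, then $2\le n(\A)\le8$. If $\A$ is a factor of type $\III_\lambda$, $0<\lambda<1$, then
$$\frac{1-\lambda}{\lambda\log(1/\lambda)}\le n(\A)\le\frac2\lambda\log\frac8{\lambda^2}+4.$$
\end{theorem}

\begin{proof}
By Proposition~\ref{p_messages}, $n(\A)$ is the least $n$ with $\alpha\in\PP_n(\beta)$ for all normal states $\alpha,\beta$.

Let $\A$ be of type $\III_1$. Take a state $\nu=\nu_1\oplus\nu_2\oplus\nu_3$, where each $\nu_i$ is an orthogonal sum of infinitely many non-zero functionals $\nu_{i,k}$, $k\ge1$. By (L), after replacing $\nu$ by a copy, $x=\alpha-\nu$ satisfies $-\nu/6\le x\le\nu/6$. Put $e_i=s(\nu_i)$ and $f_i=s(\nu)-e_i$. With indices modulo $3$, let
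$$\kappa_i=\tfrac13(\nu-\nu_i)+f_ixf_i-e_{i+1}xe_{i+1}.$$
Then $\kappa_i\ge0$ and $s(\kappa_i)\le f_i$. Since $\sum_if_ixf_i=x+\sum_ie_ixe_i$, we have
$$\alpha=\sum_{i=1}^3\Big(\kappa_i\oplus\bigoplus_{k\ge1}\tfrac13\nu_{i,k}\Big).$$
Apply Lemma~\ref{l_chain} to each of the three terms, with $N=0$ and each $c_k$ close enough to $1$. The $i$th term becomes $\gamma_i+\gamma_i'$, where $\gamma_i,\gamma_i'\in\PP_2(\beta)$ and $s(\gamma_i')\le e_i$. Hence
$$\alpha=\gamma_1+\gamma_2+\gamma_3+(\gamma_1'\oplus\gamma_2'\oplus\gamma_3')\in\PP_8(\beta).$$

For the lower bound, $\A$ has a faithful normal state $\alpha$ with trivial centraliser \cite{mv}. It is not an orthogonal sum of two non-zero functionals. If $\beta$ is such a sum, then $\alpha\notin\PP_1(\beta)$.

Now let $0<\lambda<1$. By (C1), write $\alpha=\bigoplus_{k\ge0}\alpha_k$ with $\alpha_k(1)=2^{-k-1}$. Take $c_k=\lambda/2$ and $N=\lfloor(2/\lambda)\log(8/\lambda^2)\rfloor$. Lemmas~\ref{l_adm} and \ref{l_chain} give $\alpha\in\PP_{N+4}(\beta)$.

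For the lower bound, $\theta$ is the translation flow on $\cl Z=L^\infty(\mathbb R/L\mathbb Z)$, where $L=\log(1/\lambda)$. Choose $\beta$ so that $\hat\beta$ is normalised Haar measure. Then $\hat\gamma=\gamma(1)\hat\beta$ for all $\gamma\in\PP_1(\beta)$. With $n=n(\A)$, every normal state $\alpha$ dominates such a $\gamma$ of mass at least $1/n$, so $\hat\alpha\ge\hat\beta/n$. Taking $\hat\alpha=\eta\circ K$ for all normal states $\eta$, we get
$$K(z)\ge\tfrac1n\hat\beta(z)1,\qquad z\in\cl Z^+.$$
Up to orientation, $K$ is convolution with $e^{-t}/(1-\lambda)$, $0\le t<L$, and the infimum of this kernel is $\lambda/(1-\lambda)$. Letting $z$ be the indicator of a shrinking arc gives $\lambda/(1-\lambda)\ge1/(nL)$.
\end{proof}

\subsection{When countably many outcomes suffice}

\begin{theorem}\label{t_count}
For a factor $\A\subseteq\B(H)$, the following are equivalent:
\begin{enumerate}[(i)]
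\item for all unit vectors $\psi,\phi\in H$, the vector $\psi$ is convertible to $\phi$ via $\locc(\A)$ if and only if $\alpha_\psi\prec\alpha_\phi$;
\item one of $\A$, $\A'$ is finite-dimensional, or $\A$ is of type $\III_\lambda$ with $0<\lambda\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Convertibility always implies majorisation. If $\A$ or $\A'$ is finite-dimensional, all vectors have finite Schmidt rank and (i) is Nielsen's theorem. Together with Theorem~\ref{t_bits}, this shows that (ii) implies (i).

Type II is excluded by Example~\ref{ex_II}. For the remaining cases, note that $\alpha\lhd_d\beta$ forces
\begin{equation}\label{e_dom}
t\,v\beta v^*\le\alpha\quad\text{for some $t>0$ and some copy $v\beta v^*$ of $\beta$.}
\end{equation}

Suppose that $\A$ and $\A'$ are both of type $\mathrm I_\infty$. Let $g$ be the sequence whose $k$th block, $k\ge1$, consists of $1/k!$ followed by $k$ entries equal to $1/(k\cdot k!)$. Let $f$ be obtained by averaging $g$ over each block. Both sequences are non-increasing and summable. After normalisation they are the eigenvalue lists of vector states $\alpha\prec\beta$, with $f$ belonging to $\alpha$. At the first entry of the $k$th block, $f/g=2/(k+1)$. But \eqref{e_dom} would give $tg\le f$.

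Suppose that $\A$ is of type $\III_0$, and let $\alpha$ be any normal state. The flow $(\cl Z,\theta)$ is properly ergodic, so it is built under a ceiling function over a non-atomic base \cite[Section XII.3]{t2}. Choose $\ell>0$ and disjoint non-null subsets $B_k$ of the base on which the ceiling exceeds $\ell$. The indicators $z_k$ of $B_k\times[0,\ell]$ are orthogonal, and $\|K(z_k)\|\ge1-e^{-\ell}=:2\kappa$. Passing to a subsequence, assume that $\hat\alpha(z_k)\le8^{-k}$.

By the description of the range above, there are $\beta_k\in\A_*^+$ of mass $4^{-k}$ with $\hat\beta_k(z_k)\ge\kappa4^{-k}$. The state $\beta=\sum_{k\ge1}2^k\beta_k$ satisfies $\alpha\prec\beta$, by Proposition~\ref{p_III}. If \eqref{e_dom} held, then $v\beta_kv^*$ would be a copy of $\beta_k$ under $\alpha$ for all large $k$. This would give $\kappa4^{-k}\le8^{-k}$ for all large $k$, which is false.
\end{proof}

\section{Outlook}

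Two questions are not settled here. First, Theorem~\ref{t_bits} places the cost of exact conversion in type $\III_1$ between one and three bits. We do not know whether one bit always suffices.

Second, in types $\mathrm I_\infty$, II and $\III_0$, Theorem~\ref{t_main} decides convertibility of each pair via $\locc_c(\A)$, but we have no spectral criterion for individual pairs via $\locc(\A)$. Condition \eqref{e_dom} is necessary, and Lemma~\ref{l_strict} gives a sufficient condition in type $\II_1$. The difficulty is that $\lhd_d$, unlike $\lhd$, does not pass to infinite orthogonal sums.

\end{document}
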